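\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\LL{\mathbb{L}}
\def\EE{\mathbb{E}}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\la{\lambda}
\def\matn{\mathcal M_n(\C)}
\newcommand{\IN}[1]{\mathbb{I}_{#1}}
\newcommand{\lp}[2]{\langle #1\, ,\, #2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gen}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf A Lidskii type theorem for frame multipliers\\ and sums of normal matrices}
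\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two problems on the sum of normal matrices $A,B$ of order $n$, with eigenvalues $a_i$ and $b_j$. First, with no hypothesis on $A$ and $B$, we show that for any two eigenvalues $\la_1,\la_2$ of $A+B$ the polynomial $(t-\la_1)(t-\la_2)$ is a convex combination of the polynomials $(t-a_i-b_j)(t-a_k-b_l)$ with $i\neq k$ and $j\neq l$. Second, we prove the Marcus--de Oliveira determinantal conjecture whenever $\rk A+\rk B\le n+2$, in every order and for arbitrary nonzero eigenvalues. Both results follow from a convexity theorem for the sum of the multipliers of two Parseval frames for $\C^2$, for which we also study the case of equality. The corresponding statement in all dimensions would imply the full conjecture, which we do not settle. The main tool is a count of signatures in a Lorentz space.
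\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cF=\{f_i\}_{i\in I}$ be a finite Parseval frame for $\C^d$, so that $\sum_i f_i\otimes f_i$ is the identity. The multiplier of $\cF$ with symbol $a\in\C^I$ is the operator
$$M_{\cF,a}=\sum_{i\in I}a_i\ f_i\otimes f_i$$
(see \cite{Bal}). Positive symbols give the frame operators of the rescalings of $\cF$. Complex symbols give all the compressions of normal matrices, and the normal matrices themselves when $\cF$ is a basis.

Many design problems for frames are solved by comparing a sum or a product of two operators with the commuting pairs that have the same spectra. For Hermitian operators this comparison is provided by Lidskii's inequalities \cite{Bhatia,LiMat}. Massey, Ruiz and Stojanoff \cite{MRS} use them to find optimal perturbations of frames, and show that equality forces commutation. For determinants the comparison is due to Fiedler \cite{Fiedler}. Drury and Cload \cite{DC} proved that the whole characteristic polynomial of a sum of two Hermitian matrices is a convex combination of those of the commuting sums.

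A long-standing question is whether this principle survives for complex spectra. The conjecture of Marcus \cite{Marcus} and de Oliveira \cite{Oli} states that, if $A,B\in\matn$ are normal with eigenvalues $a_1,\dots,a_n$ and $b_1,\dots,b_n$, then
\begin{equation}\label{MO}
\det(A+B)\in\conv\Big\{\,\prod_{i=1}^n(a_i+b_{\sigma(i)})\ :\ \sigma\in\mathbb S_n\Big\}\ .
\end{equation}
It is known for $n\le3$ \cite{BMP}, when one matrix has an eigenvalue of multiplicity at least $n-2$ \cite{Kov}, when both spectra lie on circles or lines \cite{Drury06}, and when all the eigenvalues are real except for three of $B$ \cite{Shitov}. Huang \cite{Huang} has recently proved it when one of the spectra lies on a circle or a line, which contains all of these cases. His paper surveys the problem, and mentions a preprint of Zheng that reports a proof for $n=4$.

In this paper we impose no condition on the order or on the shape of the spectra. We use instead the dimension $d$ of a frame problem as the measure of difficulty. The problem is to decide whether $\det(M_{\cF,a}+M_{\cG,b})$ always lies in the convex hull of the products
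$$(a_{i_1}+b_{j_1})\cdots(a_{i_d}+b_{j_d})$$
in which no index of $a$ and no index of $b$ is repeated. If repetitions were allowed this would be immediate, since each eigenvalue of $M_{\cF,a}+M_{\cG,b}$ lies in $\conv\{a_i+b_j\}$. A positive answer in dimension $d$ controls all the $d\times d$ principal minors of sums of normal matrices, and gives \eqref{MO} whenever $\rk A+\rk B=n+d$. The case $d=1$ is trivial.

We solve the case $d=2$, for frames of any length. We prove more: the Kippenhahn polynomial of the sum is a convex combination of those of the diagonal matrices $\mathrm{diag}(a_i+b_j\, ,a_k+b_l)$ with $i\ne k$ and $j\ne l$ (Theorem \ref{teo frames}). This gives a Lidskii type theorem for pairs of eigenvalues of an arbitrary sum of two normal matrices (Theorem \ref{teo pairs}); the location of a single eigenvalue was studied by Wielandt \cite{Wie}. It also gives \eqref{MO} whenever $A$ and $-B$ have a common eigenvalue of total multiplicity at least $n-2$ (Theorem \ref{teo MO}). Here each of the two spectra may contain about $n/2$ points in general position, a situation that the results above do not cover for $n\ge5$. Our method stops at $d=2$, and \eqref{MO} remains open in general.

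The key step takes place in an abstract model, where the operators $f\otimes f$ are null vectors of a Lorentz space. As in \cite{Fiedler,Huang} we look at an extremal pair, but we do not rotate it. We change only the norms of the frame vectors, and a count of signatures shows that one vector can be discarded as long as there are at least seven in all. The remaining configurations are handled with Birkhoff's theorem, as in the classical case $n=3$, and with Gale's theorem on flows.

Section \ref{sec prelim} contains the notations and the facts on frames and Lorentz spaces that we need. In Section \ref{sec problems} we state the frame problem and relate it to normal matrices. In Section \ref{sec model} we solve the abstract model and apply it to frames. Section \ref{sec normal} contains the consequences for normal matrices, and Section \ref{sec equality} deals with the case of equality.

\section{Preliminaries}\label{sec prelim}

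\subsection{General notations}

We write $\IN n=\{1,\dots,n\}$. The range of a matrix $T$ is $R(T)$ and its rank is $\rk T$. For a square matrix $Z$ we put $\re Z=(Z+Z^*)/2$ and $\im Z=(Z-Z^*)/2\mathrm i$. The Kippenhahn polynomial of $Z$ is
$$K_Z(\xi_0,\xi_1,\xi_2)=\det(\xi_0+\xi_1\re Z+\xi_2\im Z)\ .$$
It determines the characteristic polynomial, since $K_Z(t,-1,-\mathrm i)=\det(t-Z)$.

Throughout, $I$ and $J$ are disjoint finite sets. A \emph{$d$-matching} is a set $\mu\subseteq I\times J$ of $d$ pairs, no two of which share an index. Given $a\in\C^I$ and $b\in\C^J$ we write
$$D_\mu(a,b)=\prod_{(i,j)\in\mu}(a_i+b_j)\ ,\qquad
\mathcal P_d(a,b)=\conv\{D_\mu(a,b):\ \mu\text{ is a $d$-matching}\}\ .$$
Thus the right side of \eqref{MO} is $\mathcal P_n(a,b)$.

\subsection{Parseval frames and their multipliers}

For $f\in\C^d$ let $f\otimes f=ff^*$. A family $\cF=\{f_i\}_{i\in I}$ is a Parseval frame for $\C^d$ if and only if its analysis operator $T_\cF\,x=(f_i^*x)_{i\in I}$ is an isometry. Every isometry $\C^d\to\C^I$ arises in this way. We allow zero vectors in a frame. The multiplier can be written as
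$$M_{\cF,a}=T_\cF^*\ \mathrm{diag}(a)\ T_\cF\ .$$
A unit vector in a Parseval frame is orthogonal to all the other vectors of the frame. A Parseval frame for $\C^d$ with $d$ vectors is an orthonormal basis.

\subsection{Lorentz spaces}\label{sec lorentz}

A \emph{Lorentz space} is a finite dimensional real vector space $\LL$ with a symmetric bilinear form $\lp\cdot\cdot$ and a vector $e$, such that $\lp ee=1$ and the form is negative definite on $e^\perp$. Let
$$\cN=\{v\in\LL:\ \lp vv=0\ ,\ \lp ve\ge0\}\ .$$
We shall use the following elementary facts.
\begin{enumerate}
\item[(L1)] If $v,w\in\cN$ then $\lp vw\ge0$, with equality if and only if $v$ and $w$ are linearly dependent. This is the Cauchy--Schwarz inequality in $e^\perp$.
\item[(L2)] Three pairwise independent vectors $u,v,w\in\cN$ are linearly independent, since their Gram determinant is $2\lp uv\lp vw\lp wu>0$.
\item[(L3)] If $S$ is a sum of elements of $\cN$ and $\lp SS=1$, then there is an isometry of $\LL$ that preserves $\cN$ and maps $S$ to $e$. One can take $x\mapsto 2\lp xu\,u/\lp uu-x$, where $u=e+S$.
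\end{enumerate}
A \emph{resolution} is a finite family in $\cN$ whose sum is $e$. It has at least two nonzero vectors.

Our main example is the space of Hermitian $2\times2$ matrices, with $e$ the identity and
\begin{equation}\label{herm}
\lp H{H'}=\tfrac12\,(\tr H\,\tr H'-\tr HH')\ ,\qquad\text{so that}\qquad \lp HH=\det H\ .
\end{equation}
Here $\cN=\{f\otimes f:f\in\C^2\}$, and $\{f_i\otimes f_i\}_{i\in I}$ is a resolution if and only if $\{f_i\}_{i\in I}$ is a Parseval frame.

\subsection{Two theorems on transportation}

Birkhoff's theorem says that every doubly stochastic matrix is a convex combination of permutation matrices (see \cite{Bhatia}).

We use Gale's theorem \cite{Gale} in the following form. Consider a finite bipartite graph, with nonnegative supplies on one side and nonnegative demands on the other, and with equal totals. Suppose that the supply of every set of vertices of the first side is at most the demand of its set of neighbors. Then the supplies can be sent along the edges so as to meet the demands exactly.

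\section{Two problems on sums of normal matrices}\label{sec problems}

Both of our problems reduce to the following property of frames.

\begin{fed}
We say that the \emph{matching property} holds in dimension $d$ if
$$\det(M_{\cF,a}+M_{\cG,b})\in\mathcal P_d(a,b)$$
for all Parseval frames $\cF=\{f_i\}_{i\in I}$ and $\cG=\{g_j\}_{j\in J}$ for $\C^d$, and all $a\in\C^I$, $b\in\C^J$.
\end{fed}

For $d=1$ the property holds, because the determinant is $\sum_{i,j}|f_i|^2|g_j|^2(a_i+b_j)$. For $d=0$ it holds with the convention that empty determinants and products equal $1$.

\subsection{Compressions and eigenvalues}\label{sec compr}

Let $A,B\in\matn$ be normal, with lists of eigenvalues $a$ and $b$. The first problem is to relate groups of $d$ eigenvalues of $A+B$ to the sums $a_i+b_j$.

Write $A=\sum_i a_i\,u_i\otimes u_i$ and $B=\sum_j b_j\,u'_j\otimes u'_j$, for orthonormal bases $\{u_i\}$ and $\{u'_j\}$. If $V:\C^d\to\C^n$ is an isometry, then $\cF=\{V^*u_i\}$ and $\cG=\{V^*u'_j\}$ are Parseval frames and
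\begin{equation}\label{compr}
V^*(A+B)\,V=M_{\cF,a}+M_{\cG,b}\ .
\end{equation}
By Schur's triangularization theorem, any $d$ eigenvalues of $A+B$ (counted with multiplicity) form the spectrum of one of these compressions.

\subsection{The determinantal conjecture}

The second problem is \eqref{MO}. The next result shows that the relevant dimension is $\rk A+\rk B-n$.

\begin{pro}\label{pro reduc}
Let $A,B\in\matn$ be normal, and let $d=\rk A+\rk B-n$. If $d<0$, or if the matching property holds in dimension $d$, then $A$ and $B$ satisfy \eqref{MO}.
\end{pro}

\begin{proof}
If $A$ and $B$ are both singular, then $0$ is one of the products in \eqref{MO}. If $R(A)+R(B)\ne\C^n$, then $A$, $B$ and $A+B$ are singular, and \eqref{MO} follows. So assume that $R(A)+R(B)=\C^n$. Then $d=\dim\big(R(A)\cap R(B)\big)\ge0$.

Let $p=\rk A$ and $q=\rk B$. In this proof $a\in\C^p$ and $b\in\C^q$ denote the lists of nonzero eigenvalues. Write $A=V_1\,\mathrm{diag}(a)\,V_1^*$ and $B=V_2\,\mathrm{diag}(b)\,V_2^*$ with isometries $V_1,V_2$. Put $T=[\,V_1\ \ V_2\,]$ and $\Delta=\mathrm{diag}(a,b)$. Then $A+B=T\Delta T^*$, the map $T$ is onto, and $\dim\ker T=d$.

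Let $N:\C^d\to\C^p\oplus\C^q$ be an isometry onto $\ker T$. Every $(x,y)\in\ker T$ satisfies $\|x\|=\|y\|$. Hence the two components of $\sqrt2\,N$ are isometries, so they are the analysis operators of two Parseval frames $\cF$ and $\cG$ for $\C^d$. With $T_0=(TT^*)^{-1/2}T$, the matrix $[\,T_0^*\ \ N\,]$ is unitary. Jacobi's identity for complementary minors gives
$$\det(T_0\Delta T_0^*)=\det\Delta\cdot\det(N^*\Delta^{-1}N)\ .$$
Therefore
\begin{equation}\label{jacobi}
\det(A+B)=\gamma\ \det\Delta\ \det(M_{\cF,1/a}+M_{\cG,1/b})\ ,\qquad \gamma=2^{-d}\det(TT^*)>0\ .
\end{equation}

The matrix $TT^*$ is the sum of the orthogonal projections onto $R(A)$ and $R(B)$. It acts as multiplication by $2$ on $R(A)\cap R(B)$, and its other $n-d$ eigenvalues have sum $p+q-2d=n-d$. The arithmetic-geometric mean inequality gives $\gamma\le1$. If $A$ or $B$ is invertible, those eigenvalues all equal $1$ and $\gamma=1$.

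For a $d$-matching $\mu$ we have
$$\det\Delta\cdot D_\mu(1/a\, ,1/b)=\prod_{(i,j)\in\mu}(a_i+b_j)\ \prod_{i\ \rm unmatched}a_i\ \prod_{j\ \rm unmatched}b_j\ .$$
This is one of the products in \eqref{MO}, because $B$ has $p-d$ zero eigenvalues and $A$ has $q-d$. By \eqref{jacobi} and the matching property, $\gamma^{-1}\det(A+B)$ lies in the convex hull in \eqref{MO}. If $\gamma<1$ this hull also contains $0$. In either case it contains $\det(A+B)$.
\end{proof}

\section{Sums of two frame multipliers}\label{sec model}

In this section we prove a convexity theorem for pairs of resolutions in a Lorentz space. We then apply it to Parseval frames for $\C^2$.

\subsection{A Lorentzian model}

Fix a Lorentz space $\LL$. A \emph{pair} is a family $v=(v_\alpha)_{\alpha\in I\cup J}$ such that $(v_i)_{i\in I}$ and $(v_j)_{j\in J}$ are both resolutions. A \emph{symbol} is a family $z=(z_\alpha)_{\alpha\in I\cup J}$ of points $z_\alpha=(x_\alpha,y_\alpha)\in\R^2$. We put
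$$Z_0=e\ ,\qquad Z_1=\sum_{\alpha\in I\cup J} x_\alpha v_\alpha\ ,\qquad Z_2=\sum_{\alpha\in I\cup J} y_\alpha v_\alpha\ .$$

\begin{teo}\label{teo model}
For every pair $v$ and every symbol $z$ there are weights $\theta_\mu\ge0$ with sum $1$, indexed by the $2$-matchings, such that for all $\xi\in\R^3$
\begin{equation}\label{eq model}
\sum_{r,s=0}^2\xi_r\,\xi_s\lp{Z_r}{Z_s}=\sum_\mu\theta_\mu\prod_{(i,j)\in\mu}\big(\xi_0+\xi_1(x_i+x_j)+\xi_2(y_i+y_j)\big)\ .
\end{equation}
\end{teo}

We begin with short resolutions.

\begin{lem}\label{lem short}
Theorem \ref{teo model} holds if $|I|=2$, if $|J|=2$, or if $|I|=|J|=3$.
\end{lem}

\begin{proof}
Put $\pi_{\alpha\beta}=2\lp{v_\alpha}{v_\beta}\ge0$ and $\omega_\alpha=2\lp{v_\alpha}e$. Then
$$\omega_\alpha=\sum_{i\in I}\pi_{\alpha i}=\sum_{j\in J}\pi_{\alpha j}\ ,\qquad \sum_{i\in I}\omega_i=\sum_{j\in J}\omega_j=2\ ,$$
and $1-\omega_\alpha=\lp{e-v_\alpha}{e-v_\alpha}\ge0$ by (L1). We shall construct a random $2$-matching $\nu$ with two properties:
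\begin{enumerate}
\item[(a)] each $(i,j)\in I\times J$ belongs to $\nu$ with probability $\pi_{ij}$;
\item[(b)] if $\alpha\neq\beta$ are both in $I$ or both in $J$, then $\nu$ uses both of them with probability $\pi_{\alpha\beta}$.
\end{enumerate}
This suffices. Indeed, if $\nu=\{(i,l),(k,j)\}$, let $\mu=\{(i,j),(k,l)\}$. Comparing coefficients, we get
$$\Big\langle\sum_\alpha t_\alpha v_\alpha\, ,\sum_\alpha t_\alpha v_\alpha\Big\rangle=\EE\prod_{(i,j)\in\mu}(t_i+t_j)\qquad\text{for all } t\in\R^{I\cup J}\ .$$
Then \eqref{eq model} follows by taking $t_i=\xi_0+\xi_1x_i+\xi_2y_i$ for $i\in I$ and $t_j=\xi_1x_j+\xi_2y_j$ for $j\in J$.

Let $|I|=|J|=3$. The $4\times4$ matrix
$$\begin{pmatrix}(\pi_{ij})_{i\in I,\,j\in J}&(1-\omega_i)_{i\in I}\\ (1-\omega_j)_{j\in J}&0\end{pmatrix}$$
is doubly stochastic. By Birkhoff's theorem it is the mean of a random permutation matrix, whose last diagonal entry must vanish. The $I\times J$ block of this permutation matrix is a $2$-matching $\nu$ that satisfies (a). If $\{\alpha,\beta,\delta\}$ is $I$ or $J$, then $\delta$ is unused with probability $1-\omega_\delta=\lp{v_\alpha+v_\beta}{v_\alpha+v_\beta}=\pi_{\alpha\beta}$. This is (b).

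Now let $I=\{1,2\}$, so that $\pi_{12}=1$; the case $|J|=2$ is symmetric. Give each two-element set $\{j,l\}\subseteq J$ the supply $\pi_{jl}$, to be divided between $j$ and $l$. Give each $j\in J$ the demand $\pi_{1j}$. Both totals equal $1$. To apply Gale's theorem it is enough to check that
$$\sum_{\{j,l\}\subseteq H}\pi_{jl}\le\sum_{j\in H}\pi_{1j}\qquad\text{for every } H\subseteq J\ .$$
Let $h=\sum_{j\in H}v_j$, and let $r_1=2\lp h{v_1}$ and $r_2=2\lp h{v_2}$, which lie in $[0,1]$. The vector $h-r_2v_1-r_1v_2$ is orthogonal to $v_1$ and $v_2$, and hence to $e$. Therefore $\lp hh\le r_1r_2\le r_1$, which is the required inequality.

Let $\nu=\{(1,j),(2,l)\}$ with probability equal to the amount that $\{j,l\}$ sends to $j$. Then (b) holds, $(1,j)\in\nu$ with probability $\pi_{1j}$, and $(2,j)\in\nu$ with probability $\omega_j-\pi_{1j}=\pi_{2j}$.
\end{proof}

The next result is the heart of the paper. Given signs $\eta_1,\eta_2\in\{1,-1\}$, define
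\begin{align*}
F(v,z)&=\eta_1\lp{Z_1}{Z_1}+\eta_2\lp{Z_2}{Z_2}\ ,\\
G(z)&=\max_\mu\Big(\eta_1\prod_{(i,j)\in\mu}(x_i+x_j)+\eta_2\prod_{(i,j)\in\mu}(y_i+y_j)\Big)\ ,
\end{align*}
where $\mu$ runs over the $2$-matchings.

\begin{pro}\label{pro main}
For every pair $v$ and every symbol $z$ we have $F(v,z)\le G(z)$.
\end{pro}

\begin{proof}
Suppose not, and take a counterexample with $|I|+|J|$ minimal. By Lemma \ref{lem short} and symmetry we may assume that
$$|I|\ge4\qquad\text{and}\qquad|J|\ge3\ .$$

\medskip\noindent\emph{Step 1: choice of the symbol.}
The set of pairs is compact, so $m(z)=\max_vF(v,z)$ is continuous. Hence $\Omega=\{z:m(z)>G(z)\}$ is open and nonempty.

The function $m$ does not vanish identically on $\Omega$. Otherwise, if $v$ is a maximizer for some $z\in\Omega$, the quadratic form $F(v,\cdot)$ has a local maximum at $z$, and so it is negative semidefinite. This is impossible, because the Gram matrix $(\lp{v_\alpha}{v_\beta})$ is nonzero and has zero diagonal, so it is indefinite.

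We can therefore fix $z\in\Omega$ such that $m:=m(z)\ne0$, no three of the points $z_i$ ($i\in I$) are collinear, and no three of the points $z_j$ ($j\in J$) are collinear.

Deleting an index cannot increase $G$. So, by minimality,
\begin{equation}\label{nozero}
\text{no pair $v$ with $F(v,z)=m$ contains a zero vector.}
\end{equation}
Fix a pair $v$ with $F(v,z)=m$. Two vectors $v_\alpha,v_\beta$ of the same resolution are linearly independent. Otherwise we could replace them by $v_\alpha+\tau v_\beta$ and $(1-\tau)v_\beta$, for $\tau$ in an interval $[-\varepsilon,1]$ with $\varepsilon>0$. Since $\lp{v_\beta}{v_\beta}=0$, the value of $F$ is affine in $\tau$. It is maximal at $\tau=0$, hence constant, and $\tau=1$ contradicts \eqref{nozero}.

\medskip\noindent\emph{Step 2: first order conditions.}
Consider the families $v'\in\cN^{I\cup J}$ such that $\sum_Iv'_i=\sum_Jv'_j$. Call this sum $S'$, and put
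$$\Phi(v')=F(v',z)-m\lp{S'}{S'}\ .$$
If $\lp{S'}{S'}>0$, we can rescale $v'$ and apply (L3) to obtain a pair on which $F$ takes the value $F(v',z)/\lp{S'}{S'}$. Thus $\Phi(v')\le0$ near $v$, and $\Phi(v)=0$.

The set $\cN\setminus\{0\}$ is a smooth hypersurface, with tangent space $v_\alpha^\perp$ at $v_\alpha$. The constraint is regular at $v$, since $v_i^\perp+v_k^\perp=\LL$ for distinct $i,k\in I$. Let $\Lambda:\R^2\to\LL$ be the linear map
$$\Lambda(x,y)=\eta_1\,x\,Z_1+\eta_2\,y\,Z_2\ .$$
The gradient of $F$ with respect to $v_\alpha$ is $2\Lambda(z_\alpha)$. By the Lagrange multiplier rule, there are vectors $P_I,P_J\in\LL$ and real numbers $s_\alpha$ such that
\begin{equation}\label{lagrange}
\Lambda(z_i)+P_I=s_iv_i\ \ (i\in I)\ ,\quad \Lambda(z_j)+P_J=s_jv_j\ \ (j\in J)\ ,\quad P_I+P_J=-m\,e\ .
\end{equation}

\medskip\noindent\emph{Step 3: reduction to dimension three.}
Let $\Pi=R(\Lambda)=\gen\{Z_1,Z_2\}$. Since $m\ne0$, the form does not vanish identically on $\Pi$.

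Suppose that $s_\alpha=0$, and let $\beta,\delta$ be any two other indices of the same resolution. By \eqref{lagrange}, $s_\beta v_\beta=\Lambda(z_\beta-z_\alpha)$ and $s_\delta v_\delta=\Lambda(z_\delta-z_\alpha)$. The three points are not collinear, so these two vectors span $\Pi$. A single null vector cannot span $\Pi$. Hence $s_\beta s_\delta\ne0$ and $v_\beta,v_\delta\in\Pi$. It follows that $\alpha$ is the only index of this resolution with $s_\alpha=0$, and that all its other vectors lie in $\Pi$. By (L2), the resolution then has only three vectors.

Since $|I|\ge4$, we conclude that $s_i\ne0$ for all $i\in I$. So every $v_i$ lies in
$$W=\Pi+\R\,P_I\ .$$
By (L2) we have $\dim W=3$, and so $Z_1$ and $Z_2$ are linearly independent. Moreover $e\in W$, and hence $P_J\in W$. Thus $v_j\in W$ whenever $s_j\ne0$. There is at most one other index $j\in J$, and its vector is also in $W$ because $\sum_Jv_j=e$. Therefore all the $v_\alpha$ lie in $W$, on which the form has one positive and two negative squares.

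\medskip\noindent\emph{Step 4: changing the lengths.}
Let
$$\cU=\Big\{t\in\R^{I\cup J}:\ \sum_{i\in I}t_iv_i=\sum_{j\in J}t_jv_j\Big\}\ .$$
This space contains $\mathbf 1=(1,\dots,1)$, and $\dim\cU\ge|I|+|J|-3\ge4$. Define a linear map $E:\cU\to W^3$ by
$$E(t)=\Big(\sum_{i\in I}t_iv_i\ ,\ \sum_\alpha t_\alpha x_\alpha v_\alpha\ ,\ \sum_\alpha t_\alpha y_\alpha v_\alpha\Big)\ ,$$
and let $\mathbf Z=E(\mathbf 1)=(Z_0,Z_1,Z_2)$. Put $\eta_0=-m$, and give $W^3$ the nondegenerate form
$$[\mathbf X,\mathbf Y]=\sum_{r=0}^2\eta_r\lp{X_r}{Y_r}\ .$$
Let $\varphi(t)=[E(t),E(t)]$. If $t\ge0$ then $\varphi(t)=\Phi\big((t_\alpha v_\alpha)_\alpha\big)$. So the quadratic form $\varphi$ has a local maximum at $\mathbf 1$. Hence it is negative semidefinite on $\cU$, and $\mathbf 1$ is in its kernel. We claim that
\begin{equation}\label{rank}
\rk\varphi\le2\ .
\end{equation}

Let $\kappa$ be the number of positive terms among $\eta_0,\eta_1,\eta_2$. The form $[\cdot,\cdot]$ has $2\kappa+(3-\kappa)=\kappa+3$ negative squares. So a subspace of $W^3$ on which it is negative semidefinite has dimension at most $\kappa+3$. We shall find such a subspace $\cT$ that is orthogonal to $E(\cU)$ and has dimension at least $\kappa+1$.

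Fix a basis of $W$ with Gram matrix $\mathrm{diag}(1,-1,-1)$. Define the cross product on $W$ by $\lp{u\times w}{w'}=\det(u,w,w')$, the determinant being computed in this basis. Then
$$\lp{u\times w}{w}=0\qquad\text{and}\qquad\lp{u\times w}{u\times w}=\lp uu\lp ww-\lp uw^2\ .$$
For $\tau\in\R$ and $u\in W$ let $R_{\tau,u}\,w=\tau w+u\times w$, and let $R_{\tau,u}$ act on $W^3$ entrywise. Set
\begin{align*}
Y&=\{u\in W:\ \lp u{Z_r}=0\ \text{ for every $r$ with }\eta_r<0\}\ ,\\
\cT&=\{R_{\tau,u}\,\mathbf Z:\ \tau\in\R\, ,\ u\in Y\}\ .
\end{align*}
We check the three required properties.

First, $\dim Y\ge\kappa$. If $R_{\tau,u}\,\mathbf Z=0$, then $\tau=\lp{R_{\tau,u}\,e}e=0$. Then $u\times Z_1=u\times Z_2=0$, and so $u=0$ because $Z_1$ and $Z_2$ are independent. Thus $\dim\cT\ge\kappa+1$.

Second, $[\mathbf Z,\mathbf Z]=\varphi(\mathbf 1)=0$. So for $u\in Y$,
$$[R_{\tau,u}\,\mathbf Z\, ,R_{\tau,u}\,\mathbf Z]=(\tau^2+\lp uu)\,[\mathbf Z,\mathbf Z]-\sum_{r=0}^2\eta_r\lp u{Z_r}^2\le0\ .$$

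Third, every $R=R_{\tau,u}$ satisfies $\lp{Rv_\alpha}{v_\alpha}=0$ for all $\alpha$. For $t\in\cU$, the relations \eqref{lagrange} give
\begin{align*}
0&=\sum_\alpha t_\alpha\lp{R(s_\alpha v_\alpha)}{v_\alpha}\\
&=\sum_\alpha t_\alpha\lp{R\Lambda(z_\alpha)}{v_\alpha}+\Big\langle R(P_I+P_J)\, ,\sum_{i\in I}t_iv_i\Big\rangle=[R\,\mathbf Z\, ,E(t)]\ .
\end{align*}

Now suppose that $\varphi$ is negative definite on a subspace $\cU_0\subseteq\cU$ of dimension $3$. Then $E(\cU_0)$ is a negative definite subspace of dimension $3$. It is orthogonal to $\cT$, so it meets $\cT$ only at $0$. Hence $E(\cU_0)+\cT$ is negative semidefinite and has dimension at least $\kappa+4$. This is impossible, and \eqref{rank} follows.

\medskip\noindent\emph{Step 5: removing a vector.}
By \eqref{rank}, the kernel of $\varphi$ has dimension at least $2$. So $\varphi$ vanishes on a two-dimensional subspace of $\cU$ that contains $\mathbf 1$. The nonnegative vectors of this plane form a pointed closed cone with $\mathbf 1$ in its interior. Using its two extreme rays, write $\mathbf 1=t'+t''$, where $t',t''\ge0$ and each has a zero coordinate.

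Since $|I|\ge4$, one of them, say $t'$, has at least two nonzero coordinates in $I$. Put $v'_\alpha=t'_\alpha v_\alpha$. Then $\lp{S'}{S'}>0$ by (L1), and $\Phi(v')=\varphi(t')=0$. Normalizing $v'$ as in Step 2, we get a pair that contains a zero vector and on which $F$ equals $m$. This contradicts \eqref{nozero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo model}]
For a $2$-matching $\mu=\{(i,j),(k,l)\}$, let $v^\mu$ be a pair with $v^\mu_i=v^\mu_j$, $v^\mu_k=v^\mu_l$ and all other vectors zero. Such a pair exists: take the vectors $(e\pm w)/2$, with $w\in e^\perp$ and $\lp ww=-1$. Let $\Gamma(v)$ be the Gram matrix of $Z_0,Z_1,Z_2$, for the given symbol. The quadratic form of $\Gamma(v^\mu)$ is the product indexed by $\mu$ in \eqref{eq model}. So we must show that $\Gamma(v)\in\conv\{\Gamma(v^\mu)\}_\mu$.

If this fails, there is a real symmetric matrix $(c_{rs})_{r,s=0}^2$ such that the functional $\sum c_{rs}\lp{Z_r}{Z_s}$ is strictly larger at $v$ than at every $v^\mu$. After a small perturbation, we may assume that the block $(c_{rs})_{r,s=1}^2$ is invertible.

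Adding a vector $(\tau_1,\tau_2)$ to all the $z_i$, $i\in I$, replaces $Z_r$ by $Z_r+\tau_re$ ($r=1,2$), for every pair. Applying an invertible linear map to all the $z_\alpha$ applies the same map to $(Z_1,Z_2)$. By completing the square and diagonalizing the block, we find a symbol $z'$ and signs $\eta_1,\eta_2$ such that the functional equals $F(\cdot,z')$ plus a constant. Then
$$F(v,z')>\max_\mu F(v^\mu,z')=G(z')\ ,$$
contrary to Proposition \ref{pro main}.
\end{proof}

\subsection{The matching property for frames}

\begin{teo}\label{teo frames}
Let $\cF=\{f_i\}_{i\in I}$ and $\cG=\{g_j\}_{j\in J}$ be Parseval frames for $\C^2$. Let $a\in\C^I$, $b\in\C^J$ and $Z=M_{\cF,a}+M_{\cG,b}$. Then there are weights $\theta_\mu\ge0$ with sum $1$, indexed by the $2$-matchings, such that
$$K_Z(\xi)=\sum_\mu\theta_\mu\prod_{(i,j)\in\mu}\big(\xi_0+\xi_1\re(a_i+b_j)+\xi_2\im(a_i+b_j)\big)\ .$$
With the same weights,
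$$\det(t-Z)=\sum_\mu\theta_\mu\prod_{(i,j)\in\mu}(t-a_i-b_j)\ .$$
In particular, the matching property holds in dimension $2$.
\end{teo}

\begin{proof}
Apply Theorem \ref{teo model} in the space \eqref{herm}, with $v_i=f_i\otimes f_i$, $v_j=g_j\otimes g_j$, $z_i=(\re a_i,\im a_i)$ and $z_j=(\re b_j,\im b_j)$. Then $Z_1=\re Z$ and $Z_2=\im Z$, so the left side of \eqref{eq model} is $K_Z(\xi)$. This is an identity of polynomials, so we may evaluate it at $\xi=(t,-1,-\mathrm i)$. The last assertion is the case $t=0$.
\end{proof}

\begin{rem}
There is no analogue for three frames, even for orthonormal bases and real symbols. Rotate the canonical basis of $\C^2$ by the angles $0$, $\pi/3$ and $2\pi/3$, and give each of these bases the symbol $(1,-1)$. The three multipliers add up to $0$. But the determinant of a sum of three commuting matrices with eigenvalues $1,-1$ is $-1$ or $-9$.
\end{rem}

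\section{Sums of normal matrices}\label{sec normal}

\subsection{Pairs of eigenvalues}

\begin{teo}\label{teo pairs}
Let $n\ge2$, and let $A,B\in\matn$ be normal, with eigenvalues $(a_i)_{i\in\IN n}$ and $(b_j)_{j\in\IN n}$. Let $\mathcal Q$ be the convex hull of the polynomials
$$(t-a_i-b_j)(t-a_k-b_l)\ ,\qquad i\ne k\ ,\ \ j\ne l\ .$$
Then:
\begin{enumerate}
\item The characteristic polynomial of the compression of $A+B$ to any two-dimensional subspace belongs to $\mathcal Q$.
\item Every $2\times2$ principal minor of $A+B$ belongs to $\mathcal P_2(a,b)$.
\item If $\la_1,\dots,\la_n$ are the eigenvalues of $A+B$, in any order, then $(t-\la_1)(t-\la_2)\in\mathcal Q$.
\end{enumerate}
The set $\mathcal Q$ is the smallest convex set for which item 3 holds for all normal matrices with these spectra.
\end{teo}

\begin{proof}
Item 1 follows from \eqref{compr} and Theorem \ref{teo frames}. Item 2 is the case of a coordinate plane, with $t=0$. Item 3 follows from item 1 and Schur's triangularization, as in Section \ref{sec compr}. Each of the polynomials that generate $\mathcal Q$ occurs in item 3 for a pair of diagonal matrices.
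\end{proof}

\subsection{The Marcus--de Oliveira conjecture}

\begin{teo}\label{teo MO}
Let $A,B\in\matn$ be normal, with eigenvalues $(a_i)_{i\in\IN n}$ and $(b_j)_{j\in\IN n}$. Suppose that
$$\rk(A-\la)+\rk(B+\la)\le n+2\qquad\text{for some }\la\in\C\ .$$
Then
$$\det(A+B)\in\conv\Big\{\,\prod_{i\in\IN n}(a_i+b_{\sigma(i)}):\ \sigma\in\mathbb S_n\Big\}\ .$$
\end{teo}

\begin{proof}
Replacing $A$ and $B$ by $A-\la$ and $B+\la$ changes neither side, so we may assume that $\la=0$. The matching property holds in dimensions $0$ and $1$, and in dimension $2$ by Theorem \ref{teo frames}. The result follows from Proposition \ref{pro reduc}.
\end{proof}

The theorem has the following multiplicative form.

\begin{cor}
Let $A,B\in\matn$ be normal, with eigenvalues $(a_i)_{i\in\IN n}$ and $(b_j)_{j\in\IN n}$. Suppose that $\rk(A-\la)+\rk(1+\la B)\le n+2$ for some $\la\neq0$. Then
$$\det(1+AB)\in\conv\Big\{\,\prod_{i\in\IN n}(1+a_i\,b_{\sigma(i)}):\ \sigma\in\mathbb S_n\Big\}\ .$$
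\end{cor}

\begin{proof}
If $A$ is invertible, apply Theorem \ref{teo MO} to $A^{-1}$, $B$ and $\la^{-1}$, and multiply by $\det A$. In general, replace the zero eigenvalues of $A$ by a small $\varepsilon\ne0$. This does not change $\rk(A-\la)$, and we let $\varepsilon\to0$.
\end{proof}

\begin{rem}
The case $\rk(A-\la)\le2$ of Theorem \ref{teo MO} is the result of Kova\v cec \cite{Kov}, which includes $n\le3$. Since $\rk(A-\la)\le n-1$ for any eigenvalue $\la$ of $A$, the matching property in dimension $d$ implies the whole conjecture in order $d+1$. Our proof uses that the determinant is a quadratic form of Lorentzian signature, and we do not know whether the matching property holds for $d\ge3$.
\end{rem}

\section{Appendix - the case of equality}\label{sec equality}

Equality in Lidskii's inequalities forces the operators to commute \cite{MRS}. We now describe the frames for which the determinant in Theorem \ref{teo frames} reaches the boundary of $\mathcal P_2(a,b)$, at a supporting line with no coincidences among the products. We vary the symbols holomorphically, an idea used for the same purpose by Huang \cite{Huang}.

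\begin{teo}
With the notations of Theorem \ref{teo frames}, suppose that $\det Z$ lies on a supporting line $\ell$ of $\mathcal P_2(a,b)$. Discard the zero vectors of $\cF$ and $\cG$ in the conclusions below.
\begin{enumerate}
\item Suppose that $D_\mu(a,b)\in\ell$ for exactly one $2$-matching $\mu$. Then $\cF$ and $\cG$ are orthonormal bases, and $f_i\otimes f_i=g_j\otimes g_j$ for $(i,j)\in\mu$.
\item Suppose that this happens for exactly two $2$-matchings $\mu$ and $\nu$, and that $D_\mu(a,b)\ne D_\nu(a,b)$. Then either $\cF$ and $\cG$ are orthonormal bases, or all the operators $f_i\otimes f_i$ and $g_j\otimes g_j$ commute.
\end{enumerate}
In both cases $M_{\cF,a}$ and $M_{\cG,b}$ are normal.
\end{teo}

\begin{proof}
Let $v$ be the pair given by $\cF$ and $\cG$. For $\zeta\in\C^{I\cup J}$ put $D(\zeta)=\det\sum_\alpha\zeta_\alpha v_\alpha$, and let $\zeta^0=(a,b)$. By Theorem \ref{teo frames}, $D(\zeta)\in\mathcal P_2(\zeta)$ for every $\zeta$. For $\alpha\neq\beta$, the coefficient of $\zeta_\alpha\zeta_\beta$ in $D$ is $\pi_{\alpha\beta}=2\lp{v_\alpha}{v_\beta}$. Also $\tr v_\alpha=\sum_\beta\pi_{\alpha\beta}$, where $\beta$ runs over the resolution that contains $\alpha$.

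In item 1, choose $c\ne0$ such that $\re(c\,\cdot)$ is constant on $\ell$ and attains there its maximum over $\mathcal P_2(\zeta^0)$. Then $\re\big(c\,(D-D_\mu)\big)\le0$ near $\zeta^0$, with equality at $\zeta^0$. By the open mapping theorem $D-D_\mu$ is constant, and by homogeneity $D=D_\mu$. Comparing coefficients, $\tr v_\alpha=1$ for the four indices used by $\mu$, and $v_\alpha=0$ for the others. Moreover $\pi_{ij}=0$ for $(i,j)\in\mu$, so $v_i=v_j$ by (L1).

In item 2, the function $\theta=(D-D_\mu)/(D_\nu-D_\mu)$ is holomorphic near $\zeta^0$. For $\zeta$ near $\zeta^0$, the other products stay strictly on the same side of the line through $D_\mu(\zeta)$ and $D_\nu(\zeta)$. So $\im\theta$ does not change sign near $\zeta^0$, and it vanishes at $\zeta^0$. Hence $\theta$ is a constant. It lies in $[0,1]$, because $D(\zeta^0)\in\ell\cap\mathcal P_2(\zeta^0)$. Thus
$$D=(1-\theta)\,D_\mu+\theta\,D_\nu\ .$$
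If $\theta\in\{0,1\}$ we conclude as in item 1. Otherwise the four linear factors of $D_\mu$ and $D_\nu$ are linearly dependent, since the real quadratic form $D$ has only one positive square. These factors are the forms $\zeta_i+\zeta_j$ attached to four edges of a bipartite graph. So either the edges form a cycle, or $\mu$ and $\nu$ share an edge.

In the first case $D$ involves only two indices of $I$ and two of $J$, and both frames are orthonormal bases. In the second case, let $(i,j)$ be the common edge. Then $\tr v_i=\tr v_j=1$ and $\pi_{ij}=0$. So $f_i$ and $g_j$ are unit vectors that span the same line, and all the other vectors of both frames lie in the orthogonal line.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Bal} P. Balazs, Basic definition and properties of Bessel multipliers, J. Math. Anal. Appl. 325 (2007), 571--585.

\bibitem{BMP} N. Bebiano, J. K. Merikoski and J. da Provid\^encia, On a conjecture of G. N. de Oliveira on determinants, Linear Multilinear Algebra 20 (1987), 167--170.

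\bibitem{Bhatia} R. Bhatia, Matrix Analysis, Springer, New York, 1997.

\bibitem{Drury06} S. W. Drury, Essentially Hermitian matrices revisited, Electron. J. Linear Algebra 15 (2006), 285--296.

\bibitem{DC} S. W. Drury and B. Cload, On the determinantal conjecture of Marcus and de Oliveira, Linear Algebra Appl. 177 (1992), 105--109.

\bibitem{Fiedler} M. Fiedler, Bounds for the determinant of the sum of Hermitian matrices, Proc. Amer. Math. Soc. 30 (1971), 27--31.

\bibitem{Gale} D. Gale, A theorem on flows in networks, Pacific J. Math. 7 (1957), 1073--1082.

\bibitem{Huang} H. Huang, The Marcus--de Oliveira conjecture for one spectrum on a circle or a line, arXiv:2612.30246 (2026).

\bibitem{Kov} A. Kova\v cec, On a conjecture of Marcus and de Oliveira, Linear Algebra Appl. 201 (1994), 91--97.

\bibitem{LiMat} C. K. Li and R. Mathias, The Lidskii--Mirsky--Wielandt theorem -- additive and multiplicative versions, Numer. Math. 81 (1999), 377--413.

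\bibitem{Marcus} M. Marcus, Derivations, Pl\"ucker relations, and the numerical range, Indiana Univ. Math. J. 22 (1973), 1137--1149.

\bibitem{MRS} P. G. Massey, M. A. Ruiz and D. Stojanoff, Multiplicative Lidskii's inequalities and optimal perturbations of frames, Linear Algebra Appl. 469 (2015), 539--568.

\bibitem{Oli} G. N. de Oliveira, Research problem: Normal matrices, Linear Multilinear Algebra 12 (1982), 153--154.

\bibitem{Shitov} Y. N. Shitov, A further sufficient condition for the determinantal conjecture, Izv. Math. 89 (2025), 862--869.

\bibitem{Wie} H. Wielandt, On eigenvalues of sums of normal matrices, Pacific J. Math. 5 (1955), 633--638.

\end{thebibliography}}
\end{document}
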